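\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\title{On the Uniqueness of Prime Factorizations\\ of Modular Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
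\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}
\newcommand{\f}{\varphi}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}
\maketitle

\begin{abstract}
M\"uger proved that every modular category is a Deligne product of prime ones. The factorization is known to be unique for fusion categories in characteristic zero without non-trivial invertible objects, and to be non-unique in general. We prove a Krull--Schmidt theorem for all non-degenerate braided finite tensor categories, semisimple or not, over an algebraically closed field of any characteristic. The non-abelian prime factors, and the product of the abelian ones, are unique up to twisting by abelian $3$-cocycles on their universal grading groups. All decompositions into such factors arise from a given one by explicit simple current transformations, and we count them.

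There are several applications. (1) We give a necessary and sufficient condition for the prime factorization to be unique. (2) Modulo categories of abelian type, the monoid of non-degenerate categories is a free commutative monoid. (3) If the group scheme $G_\A$ of invertible objects of $\A$ has odd order, then $\A\bt\C\simeq\A\bt\D$ implies $\C\simeq\D$, and the non-abelian prime factors of $\A$ are unique up to equivalence. Over $\mathbb C$, cancellation fails for some $\A$ with any prescribed $G_\A$ of even order. (4) Uniqueness up to twist extends to degenerate braided categories.
\end{abstract}

\section{Introduction}

In \cite{M1}, M\"uger proved a double centralizer theorem for semisimple modular categories. He deduced that a modular subcategory is always a direct factor, so that every modular category is a product of finitely many prime ones. Both results were extended to non-degenerate braided fusion categories in \cite{DGNO,DMNO}. Semisimplicity and the restriction on the characteristic were then removed by Shimizu \cite{Sh} and by Laugwitz and Walton \cite{LW}. The existence of prime factorizations is therefore settled. This paper is about their uniqueness.

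Uniqueness can fail. This was observed by Brugui\`eres and is illustrated in \cite{M1} by the quantum doubles of cyclic groups. The strongest positive result that we know is due to Davydov, M\"uger, Nikshych and Ostrik \cite[Proposition 2.2 and the remark after it]{DMNO}. For fusion categories in characteristic zero, a prime factor \emph{without non-trivial invertible objects} occurs in every prime factorization. This says nothing about the other factors, such as the Ising categories or the categories attached to $SU(2)$ at even level. The survey \cite{M2} ascribes the remaining ambiguity informally to moving invertible objects between the factors.

We determine this ambiguity exactly, assuming only that the category $\C$ is finite, braided and non-degenerate. In characteristic zero the answer reads as follows. Write $\C=\C_0\bt\C_1\bt\cdots\bt\C_n$, where $\C_0$ is a pointed fusion category and $\C_1,\dots,\C_n$ are primes that are not. Let $U_i$ be the universal grading group of $\C_i$, and $G_i$ its group of invertible objects. Then every other decomposition of this form has the same length. Its $i$-th factor is the image of $\C_i$ under a functor $X\mapsto X\ot\f(\deg X)$, and differs from $\C_i$ only by a quadratic form on $U_i$. There are exactly $\prod_{i<j}|\Hom(U_j,G_i)|$ such decompositions. Theorem \ref{t-ks} proves this in all characteristics, with finite commutative group schemes in place of finite abelian groups. The quadratic forms cannot be omitted from the statement, since all of them occur (Theorem \ref{t-free}). They have no effect on the equivalence class of a factor whose group has odd order (Theorem \ref{t-odd}).

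Several ingredients have precedents. The plan of the proof is that of the Krull--Remak--Schmidt theorem for groups, which Keilberg and Schauenburg \cite{KeS} carried over to Hopf algebras. For fusion categories, the universal grading and its duality with the invertible objects are due to Gelaki and Nikshych \cite{GN}. Subcategories with trivial intersection are studied in \cite{DGNO,Ge}, and twisted Deligne products in \cite{ENO}. Our twists are the simplest case of zesting \cite{DGPRZ}, and the maps $X\mapsto X\ot\f(\deg X)$ come from the theory of simple currents \cite{KrS,EdM}. The categories that we call of abelian type are classified in characteristic $\ne2$ by Yadav, Wang and Zhang \cite{YWZ}, in terms of quadratic forms on group schemes.

Section 2 develops gradings and twists in the generality we need. Section 3 contains the two technical results, a description of all complements of a direct factor and a Fitting lemma for subcategories. In Section 4 we prove the Krull--Schmidt theorem and decide when the prime factorization is unique. Section 5 treats the monoid of non-degenerate categories, cancellation, and degenerate categories.

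\section{Preliminaries on Braided Finite Tensor Categories}

\subsection{Notation}

The field $k$ is algebraically closed. A \emph{category} is a braided finite tensor category over $k$ \cite{EGNO}, $\simeq$ denotes braided equivalence, and $\dim\C$ is the Frobenius--Perron dimension. A \emph{subcategory} is full, contains $\one$, and is closed under direct sums, subquotients, tensor products and duals. The subcategory generated by $\A$ and $\B$ is $\A\vee\B$. We call $\D$ a \emph{complement} of $\B$ in $\C$ if $\D\cap\B=\Vect$ and $\D\vee\B=\C$.

The monodromy is $M_{X,Y}=c_{Y,X}c_{X,Y}$. The centralizer $\A'$ of $\A$ consists of the $X$ in the ambient category with $M_{X,Y}=\id$ for all $Y\in\A$. A category is \emph{non-degenerate} if its centralizer in itself is $\Vect$, and \emph{modular} if it is also ribbon. It is \emph{prime} if it is non-degenerate, is not $\Vect$, and has no non-degenerate subcategories besides $\Vect$ and itself. We will not need a ribbon structure. The following results are used freely.
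\begin{itemize}
\item[(F1)] A proper subcategory has strictly smaller dimension. A tensor functor $F$ between categories of equal dimension is an equivalence if every object of the target is a subquotient of some $F(X)$ \cite[\S6.3]{EGNO}.
\item[(F2)] $\dim(\A\vee\B)\dim(\A\cap\B)=\dim\A\,\dim\B$ for subcategories $\A,\B$ \cite[\S4]{Sh}.
\item[(F3)] If $\C$ is non-degenerate, then $\A''=\A$ and $\dim\A\,\dim\A'=\dim\C$ for all $\A\subset\C$, and the canonical functor $\C^{\rm rev}\bt\C\to\Z(\C)$ to the Drinfeld center is an equivalence. Every Drinfeld center is non-degenerate. See \cite[Theorems 1.1, 4.9]{Sh} and \cite[\S8.6]{EGNO}.
\end{itemize}
If $\A\cap\B=\Vect$, then $\ot:\A\bt\B\to\A\vee\B$ is a tensor equivalence by (F1) and (F2). It is braided if $\A$ centralizes $\B$. In particular, if $\A\subset\C$ are both non-degenerate, then $\C=\A\bt\A'$ and $\A'$ is non-degenerate.

As an abelian category, $\A$ is $\Lambda$-mod for a finite dimensional algebra $\Lambda$. Subcategories of $\A$ correspond to certain ideals of $\Lambda$, so they satisfy both chain conditions. Hence prime factorizations exist. Moreover $\A\bt\B$ is the category of $\Lambda$-modules in $\B$. The \emph{forgetful functor} $\A\bt\B\to\B$ is exact and faithful, and it commutes with tensor products and monodromies with objects of $\B$.

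Let $E(\C)$ be the commutative algebra of endomorphisms of the identity functor. Then $E(\A\bt\B)=E(\A)\ot E(\B)$. Since $\ot:\C\bt\C\to\C$ is faithful, the map
\begin{equation}\label{e-inj}
\Hom(X_1,X_2)\ot\Hom(Y_1,Y_2)\to\Hom(X_1\ot Y_1,X_2\ot Y_2)
\end{equation}
is injective. Thus $E(\C)^{\ot n}$ acts faithfully on $n$-fold tensor products.

A \emph{group} is a finite commutative group scheme over $k$ \cite{De}. In characteristic zero this is just a finite abelian group. We write $\cO(U)$ for the coordinate algebra, $|U|$ for its dimension, and $\hat U,\hat f$ for Cartier duals. Bicharacters on $U\times V$ are identified with homomorphisms $U\to\hat V$. The canonical bicharacter on $\hat U\times U$ is $\langle\ ,\ \rangle=\sum e^i\ot e_i$, for dual bases of $\cO(\hat U)$ and $\cO(U)$.

Groups form an abelian category with objects of finite length. The simple groups are the $\ZZ/\ell$ for primes $\ell$ and, in characteristic $p$, also $\mu_p$ and $\alpha_p$. Every group is a direct sum of groups having only one composition factor up to isomorphism. In particular it is the sum of a $2$-primary part and a part $U_\odd$ of odd order.

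A homomorphism $f:U\to V$ is \emph{radical} if $gf$ is nilpotent for all $g:V\to U$. As in any category of this kind, the radical maps form an ideal, and the sum of an isomorphism and a radical map is an isomorphism. A map is radical iff none of its components between indecomposable summands is an isomorphism.

\subsection{Gradings and monodromies}

\begin{defin}
A \emph{$U$-grading} of $\C$ is an algebra map $\cO(U)\to E(\C)$, $h\mapsto(h_X)$, such that $h_{X\ot Y}=(\Delta h)_{X,Y}$ and $h_\one=\varepsilon(h)$. It is \emph{faithful} if it is injective. An object has \emph{degree zero} if $\cO(U)$ acts on it through $\varepsilon$.
\end{defin}

Gradings can be pushed forward along homomorphisms $U\to V$. Call a subspace $W\subset E(\C)$ \emph{stable} if for each $h\in W$ there is $\Delta h\in W\ot W$ with $h_{X\ot Y}=(\Delta h)_{X,Y}$ for all $X,Y$.

\begin{lemma}\label{l-univ}
The sum of all stable subspaces is $\cO(U_\C)$ for a group $U_\C$. Every grading of $\C$ is a push-forward of the resulting faithful $U_\C$-grading. The group $U_\C$ depends neither on the associator nor on the braiding, and $U_{\A\bt\B}=U_\A\oplus U_\B$.
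\end{lemma}
\begin{proof}
The sum $H$ is stable. So are $k\cdot\id$ and $HH$, hence $H$ is a subalgebra. By \eqref{e-inj}, $\Delta$ is well defined and makes $H$ a bialgebra, which is cocommutative by naturality of the braiding. Define $s:H\to E(\C)$ by $(s(h)_X)^*=h_{X^*}$. Naturality applied to $X^*\ot X\to\one$ shows that $s$ is a convolution inverse of the inclusion $H\to E(\C)$. So convolution with $\id_H$ is injective on the finite dimensional space $\End_k(H)$, and $H$ has an antipode, necessarily $s$.

The image of a grading is stable, which gives universality. Stability involves only the functor $\ot$. Finally, $\cO(U_\A)\ot\cO(U_\B)$ is stable for $\A\bt\B$. It contains every stable subspace, because $X\bt Y=(X\bt\one)\ot(\one\bt Y)$.
\end{proof}

The objects of degree zero for $U_\C$ form a subcategory $\C_\ad$. An inclusion $\A\subset\C$ induces a homomorphism $U_\A\to U_\C$, so $\A_\ad\subset\C_\ad$.

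\begin{lemma}\label{l-proj}
Let $\A,\B\subset\C$ with $\A\cap\B=\Vect$. Then the monodromy of objects of $\A$ with objects of $\B$ is given by a bicharacter on $U_\A\times U_\B$. In particular, $\A_\ad$ centralizes $\B$.
\end{lemma}
\begin{proof}
Since $\A\bt\B\to\C$ is fully faithful, the natural automorphism $M_{X,Y}$ is the action of an element $m\in E(\A)\ot E(\B)$. The hexagon axioms give
\[ M_{X_1\ot X_2,Y}=(\id\ot c_{Y,X_2})(M_{X_1,Y}\ot\id)(\id\ot c_{X_2,Y}). \]
By naturality of $c$, the right side is the action of $m_{23}m_{13}$. Hence the space of all $(\id\ot\lambda)(m)$, $\lambda\in E(\B)^*$, is stable. The same applies to the second variable. Thus $m\in\cO(U_\A)\ot\cO(U_\B)$, and $m$ is multiplicative in both variables.
\end{proof}

\subsection{Twists and categories of abelian type}

A \emph{cocycle} on $U$ is a pair $x=(\Phi,R)$ of units of $\cO(U^3)$ and $\cO(U^2)$ satisfying the normalized pentagon and hexagon equations. Equivalently, $x$ is an associator and a braiding for $\cO(U)$-mod with its usual tensor product. We denote the resulting category by $\Vect(U,x)$. Its dimension is $|U|$ and its universal grading group is $U$.

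Cocycles form an abelian group under multiplication and can be pulled back. Every bicharacter $\beta$ on $U\times U$ gives a cocycle $[\beta]=(1,\beta)$. The monodromy $RR_{21}$ is a symmetric bicharacter $b_x:U\to\hat U$, and
\[ b_{xy}=b_x+b_y,\qquad b_{f^*x}=\hat f\,b_xf,\qquad b_{[\beta]}=\beta+\hat\beta . \]
The subcategories of $\Vect(U,x)$ are the $\Vect(S,x|_S)$ for subgroups $\iota:S\hookrightarrow U$. Such a subcategory is non-degenerate iff $\hat\iota\, b_x\iota$ is invertible, and then we call $S$ non-degenerate.

\begin{defin}
A category is of \emph{abelian type} if it is equivalent to some $\Vect(U,x)$. For a cocycle $x=(\Phi,R)$ on $U_\C$, the \emph{twist} $\C^x$ is obtained by multiplying the associator of $\C$ by $\Phi$ and its braiding by $R$.
\end{defin}

The twist is again rigid, with the same dual objects. It has the same subcategories, dimension and universal grading as $\C$. If $x/y$ is the coboundary of a unit $J\in\cO(U^2)$, then the identity functor with tensor structure $J$ gives $\C^x\simeq\C^y$. If $|U|$ is invertible in $k$, cocycles modulo coboundaries are quadratic forms on $U$, by the theorem of Eilenberg and Mac Lane \cite[\S8.4]{EGNO}. In characteristic zero, the categories of abelian type are the pointed braided fusion categories.

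\begin{lemma}\label{l-ab}
Let $\cP$ have a faithful $G$-grading whose objects of degree zero all lie in $\Vect$. Then $\cP\simeq\Vect(G,x)$ for some $x$, compatibly with the gradings. In particular, $\C$ is of abelian type iff $\C_\ad=\Vect$.
\end{lemma}
\begin{proof}
Put $K=\cO(G)=\prod_gK_g$, with local factors indexed by $g\in G(k)$. On a simple object $X$, the algebra $K$ acts through a point $g$. Then $X\ot X^*$ has degree zero, so $X$ is invertible. Tensoring with $X^*$ shows that every object on which $K$ acts through $g$ is a multiple of $X$. By faithfulness there is exactly one simple object $X_g$ for each $g$.

Let $I_g$ be the injective hull of $X_g$. The algebra $K$ acts on it through $K_g$, and $K_g$ acts faithfully, since every object embeds in a sum of the $I_h$. Let $F=\Hom(P,-)$, where $P$ is the sum of the indecomposable projectives. This is an exact functor to $K$-modules that turns length into vector space dimension. The largest subobject of $I_g$ killed by the maximal ideal of $K_g$ is semisimple, hence is $X_g$. So $F(I_g)$ has simple socle, and it embeds in the self-injective algebra $K_g$. Therefore
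\[ \dim_k\End(I_g)=\mathrm{length}(I_g)\le\dim_kK_g, \]
which forces $\End(I_g)=K_g$. Thus $\cP$ is $K$-linearly equivalent to $K$-mod.

The tensor product of $\cP$ is exact, so it is given by a projective $K\ot K$-module, on which $K$ acts through $\Delta$. This module has rank one at every point, since $X_g\ot X_h$ is simple. It is therefore free, and the tensor product is isomorphic to the usual one. After normalizing this isomorphism at the unit object, the associator and the braiding form a cocycle.
\end{proof}

\begin{lemma}\label{l-rad}
A symmetric bicharacter $b:G\to\hat G$ is radical iff $G$ has no non-zero non-degenerate subgroup.
\end{lemma}
\begin{proof}
Restrictions of a radical map are radical, which proves one direction. Suppose that $b$ is not radical, and write $G=\bigoplus S_i$ with indecomposable $S_i$. Some component $b_{ij}:S_j\to\hat S_i$ is invertible. If a diagonal component $b_{ii}$ is invertible, take $S_i$. Otherwise $i\neq j$, and $b_{ji}=\hat b_{ij}$ is invertible too. Then the restriction of $b$ to $S_i\oplus S_j$ is an isomorphism plus a radical map.
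\end{proof}

\subsection{The pointed part of a non-degenerate category}

Let $\C$ be non-degenerate, $U=U_\C$ and $G=G_\C:=\hat U$. Let $\C_\pt$ consist of the objects $X$ that admit an action of $\cO(G)$ such that
\begin{equation}\label{e-pt}
M_{X,Y}=\sum e^i_X\ot(e_i)_Y\qquad\text{for all }Y\in\C .
\end{equation}

\begin{prop}\label{p-pt}
The action in \eqref{e-pt} is unique. The objects admitting it form a subcategory $\C_\pt$, and the action defines an equivalence $\C_\pt\simeq\Vect(G,x_\C)$ for a cocycle $x_\C$.
\end{prop}
\begin{proof}
If $Y$ is a projective generator, the $(e_i)_Y$ are linearly independent. By \eqref{e-inj} and naturality of $M$, every morphism between objects of $\C_\pt$ commutes with the actions, and every subobject is invariant. This gives uniqueness and closure under subquotients. By the hexagon axioms, \eqref{e-pt} holds for tensor products and duals, with the actions defined by $\Delta$ and the antipode. So $\C_\pt$ is a $G$-graded subcategory. Its objects of degree zero centralize $\C$ and thus lie in $\Vect$. By Lemma \ref{l-ab}, it remains to show that the grading is faithful.

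Let $W\in\Z(\C)$ be the multiple $\cO(G)\ot\one$ of the unit object, with half-braiding equal to $\sum e^i\ot(e_i)_Y$ followed by the flip. The algebra $\cO(G)$ acts faithfully on $W$ by multiplication. The monodromy of $W$ with $\C\subset\Z(\C)$ is given by \eqref{e-pt}. By (F3) we may regard $W$ as an object of $\C^{\rm rev}\bt\C$. Its image under the forgetful functor to $\C$ is an object of $\C_\pt$ on which $\cO(G)$ acts faithfully.
\end{proof}

The inclusion $\C_\pt\subset\C$ induces a homomorphism $d=d_\C:G\to U$. By \eqref{e-pt} we have $d=b_{x_\C}$, so $\hat d=d$. The points of $G(k)$ are the classes of invertible objects of $\C$. Comparing dimensions shows that
\[ (\A\bt\B)_\pt=\A_\pt\bt\B_\pt,\qquad d_{\A\bt\B}=d_\A\oplus d_\B, \]
and that $\C_\pt=\C$ if $\C$ is of abelian type.

\begin{lemma}\label{l-nd}
Let $\C$ be non-degenerate. If $1+b_xd$ is invertible, then $\C^x$ is non-degenerate.
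\end{lemma}
\begin{proof}
Let $X$ centralize $\C^x$. Then the monodromy of $X$ in $\C$ is given by the bicharacter $-b_x$. So $X\in\C_\pt$, and its $G$-grading is the push-forward of its $U$-grading along $-b_x$. But the $U$-grading of $\C_\pt$ is the push-forward of the $G$-grading along $d$. Hence $X$ is a module over $\cO(\ker(1+b_xd))=k$, that is, $X\in\Vect$.
\end{proof}

\section{Complements in Non-degenerate Categories}

Let $\A$ be any category and $\f:U_\A\to V$ a homomorphism. The objects of $\A\bt\Vect(V,y)$ are the $\cO(V)$-modules in $\A$. Letting $\cO(V)$ act on $X\in\A$ through $\f$ and the grading, we obtain a fully faithful braided tensor functor
\[ \Gamma_\f:\A^{\f^*y}\longrightarrow\A\bt\Vect(V,y). \]
In characteristic zero it is $X\mapsto X\bt\f(\deg X)$.

\begin{defin}
The image $\A_\f$ of $\Gamma_\f$ is the \emph{graph} of $\f$. If $\B$ is non-degenerate and $\f:U_\A\to G_\B$, we regard $\A_\f$ as a subcategory of $\A\bt\B_\pt\subset\A\bt\B$.
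\end{defin}

Thus $\A_\f$ is a twist of $\A$, and $(\A_\f)_\ad=\A_\ad$ as subcategories.

\begin{theorem}\label{t-graph}
Let $\A$ be any category and let $\B$ be non-degenerate. Then $\f\mapsto\A_\f$ is a bijection from $\Hom(U_\A,G_\B)$ to the set of complements of $\B$ in $\A\bt\B$. If $\A$ is non-degenerate too, then $(\A_\f)'=\B_{-\hat\f}$.
\end{theorem}
\begin{proof}
Clearly $\A_\f\cap\B=\Vect$, so $\A_\f$ is a complement by (F2). By \eqref{e-pt}, its monodromy with $\B$ is the bicharacter $\langle\f u,v\rangle$ on $U_\A\times U_\B$, which determines $\f$.

Let $\D$ be any complement. Then $\D\bt\B\to\A\bt\B$ is a tensor equivalence, so $U_\D\oplus U_\B=U_\A\oplus U_\B$ with the same second summand. Hence the projection $\pi:U_\D\to U_\A$ is an isomorphism. By Lemma \ref{l-proj}, the monodromy between $\D$ and $\B$ is a bicharacter, which we may write as $\langle\f\pi u,v\rangle$ with $\f:U_\A\to G_\B$.

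Take $X\in\D$, and let $\cO(G_\B)$ act on it through $\f$ and the $U_\A$-component of the grading. Then \eqref{e-pt} holds for all $Y\in\B$. Applying the forgetful functor to $\B$, we see that $X\in\A\bt\B_\pt$ and that this action is the canonical one. This means that $X\in\A_\f$. So $\D\subset\A_\f$, and equality holds by dimension.

Finally, the monodromy between $\A_\f\subset\A\bt\B_\pt$ and $\B_{-\hat\f}\subset\A_\pt\bt\B$ is $\langle\f u,v\rangle\langle-\hat\f v,u\rangle=1$. Now compare dimensions using (F3).
\end{proof}

The next result is a Fitting lemma for subcategories. Its point is that the stable image of a self-adjoint operator is non-degenerate.

\begin{theorem}\label{t-fit}
Let $\A,\B$ be non-degenerate subcategories of a non-degenerate category $\C$. Then there is a non-degenerate subcategory $\I$ with
\[ \A\cap\B\ \subset\ \I\ \subset\ \A\cap(\B\vee\A'),\qquad \I\cap\B'=\Vect . \]
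\end{theorem}
\begin{proof}
For non-degenerate $\K\subset\C$ and any subcategory $\X$, put $p_\K(\X)=(\X\vee\K')\cap\K$. This operation preserves inclusions, and (F2) gives
\begin{equation}\label{e-dim}
\dim p_\K(\X)=\dim\X/\dim(\X\cap\K').
\end{equation}
Comparing dimensions, we find that $p_\K$ fixes the subcategories of $\K$ and that $p_\K(\X)\vee\K'=\X\vee\K'$. Now $p_\K(\X)$ centralizes $\K'$. So it centralizes $\Y$ iff it centralizes $p_\K(\Y)$, and this condition is symmetric in $\X$ and $\Y$. Hence
\begin{equation}\label{e-adj}
p_\K(\X)\text{ centralizes }\Y\quad\Longleftrightarrow\quad\X\text{ centralizes }p_\K(\Y).
\end{equation}

Let $f=p_\A p_\B p_\A$. The descending chain $f^n(\C)$ stabilizes, say at $\I=f^N(\C)=f(\I)$. Clearly $\A\cap\B\subset\I\subset p_\A(\B)$. Since $f^N(\I)=\I$, none of the $3N$ projections in $f^N$ lowers the dimension of the successive images of $\I$. By \eqref{e-dim}, this gives $\I\cap\B'=\Vect$. It also shows that $f^N$ preserves the dimension of every subcategory of $\I$.

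Apply this to $\J=\I\cap\I'$. As $\J$ centralizes $f^N(\C)$, \eqref{e-adj} shows that $f^N(\J)$ centralizes $\C$. So $f^N(\J)=\Vect$, and therefore $\J=\Vect$.
\end{proof}

\begin{coro}\label{c-fit}
Let $\M,\N$ be subcategories of a non-degenerate category $\C$. Assume that either
\begin{itemize}
\item[(i)] both are prime and $\M\cap\N\ne\Vect$, or
\item[(ii)] both are maximal among the non-degenerate subcategories of some $\K\subset\C$.
\end{itemize}
Then $\M$ is a complement of $\N'$, and hence a graph $\N_\f\subset\N\bt\N'$.
\end{coro}
\begin{proof}
In case (i), take $\A=\M$ and $\B=\N$ in Theorem \ref{t-fit}. Then $\I=\M$ by primality. In case (ii), take $\A=\N'$ and $\B=\M$. Then $\I\subset\N'\cap\K$, so $\N\bt\I$ is a non-degenerate subcategory of $\K$, and $\I=\Vect$.

In both cases we obtain $\M\cap\N'=\Vect$, whence $\dim\M\le\dim\N$. By symmetry the dimensions are equal. Now use (F2) and Theorem \ref{t-graph}.
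\end{proof}

Graphs can be assembled into a functor on all of $\C$. For $\C$ non-degenerate and $\f:U_\C\to G_\C$, let $T_\f$ be the composite of $\Gamma_\f$ with the tensor product $\mu:\C\bt\C_\pt\to\C$. Put
\begin{equation}\label{e-x}
x_\f=\f^*x_\C\cdot[\beta],\quad \beta(u,u')=\langle\f u',u\rangle,\qquad\text{so that}\qquad b_{x_\f}=\f+\hat\f+\hat\f d\f .
\end{equation}

\begin{prop}\label{p-T}
$T_\f$ is a braided tensor functor $\C^{x_\f}\to\C$. It is an equivalence if $1+d\f$ is invertible.
\end{prop}
\begin{proof}
The tensor structure of $\mu$ braids $P_1$ past $X_2$ in $X_1\ot P_1\ot X_2\ot P_2$. The braiding of $X_1\ot P_1$ with $X_2\ot P_2$ in $\C$ consists of four crossings. It differs from the image of the braiding of $\C\bt\C_\pt$ by the monodromy of $X_1$ with $P_2$. By \eqref{e-pt}, $\mu$ therefore becomes braided when its source is twisted by the bicharacter $((u,g),(u',g'))\mapsto\langle g',u\rangle$. Pulling back along $\Gamma_\f$ gives the first claim.

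On $\C_\pt$, the functor $T_\f$ is the push-forward along $1+\f d$, which is invertible if $1+d\f$ is. In that case the regular module $K=\cO(G_\C)\in\C_\pt$ is isomorphic to some $T_\f(P)$. The tensor product of a $K$-module with the regular module depends only on the underlying object, so $\Gamma_\f(X)\ot(\one\bt K)\cong X\bt K$. Applying $\mu$ yields $T_\f(X\ot P)\cong X\ot K$, which has $X$ as a quotient. Now apply (F1).
\end{proof}

\section{On the Uniqueness of Prime Factorizations}

\subsection{The Krull--Schmidt theorem}

A prime category that is not of abelian type will be called a \emph{non-abelian prime}.

\begin{prop}\label{p-prime}
If $\A$ is a non-abelian prime, then $d_\A$ is radical and every twist of $\A$ is a non-abelian prime.
\end{prop}
\begin{proof}
The first claim follows from Lemma \ref{l-rad}. By Lemma \ref{l-nd}, all twists of $\A$ are non-degenerate, and by Lemma \ref{l-ab} none is of abelian type.

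Suppose that some twist factorizes as $\K\bt\cL$. Then $\K$ and $\cL$ are complements of each other in $\A$, and $U_\A=U_\K\oplus U_\cL$. By Lemma \ref{l-proj}, their monodromy in $\A$ is a bicharacter $\beta$ on $U_\K\times U_\cL$. Twist $\A$ by the bicharacter $((u,v),(u',v'))\mapsto\beta(u,v')^{-1}$. This leaves the braided category $\K\subset\A$ unchanged and makes it centralize $\cL$. Since the twist is non-degenerate, so is $\K\subset\A$. Hence $\K=\Vect$ or $\K=\A$.
\end{proof}

\begin{defin}
A \emph{standard factorization} of a non-degenerate category $\C$ is a decomposition $\C=\C_0\bt\C_1\bt\cdots\bt\C_n$ into subcategories, where $\C_0$ is of abelian type (possibly $\Vect$) and $\C_1,\dots,\C_n$ are non-abelian primes. The order of $\C_1,\dots,\C_n$ is disregarded.
\end{defin}

Collecting the factors of abelian type in a prime factorization gives a standard one. We write $U_i,G_i,d_i$ for the data of $\C_i$. A homomorphism $\f:U_\C\to G_\C$ is then a matrix with entries $\f_{ij}:U_j\to G_i$. We can now prove the main result.

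\begin{theorem}\label{t-ks}
Let $\C$ be a non-degenerate braided finite tensor category with a standard factorization $\C=\C_0\bt\cdots\bt\C_n$.
\begin{itemize}
\item[(i)] If $\C=\D_0\bt\cdots\bt\D_m$ is another standard factorization, then $m=n$, and there is a unique numbering of $\D_1,\dots,\D_n$ with $(\D_i)_\ad=(\C_i)_\ad$. For all $i\ge0$, $\D_i$ is then a complement of $\C_i'$ and a twist of $\C_i$.
\item[(ii)] The standard factorizations of $\C$ are exactly the decompositions
\[ \C=T_\f(\C_0)\bt\cdots\bt T_\f(\C_n), \]
where $\f$ has zero diagonal and $\f+\hat\f+\hat\f d\f$ is diagonal. The factorization determines $\f$.
\item[(iii)] The set of standard factorizations is in bijection with $\prod_{0\le i<j\le n}\Hom(U_j,G_i)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Factor $\C_0$ into primes as well, and let $j\ge1$. If $\D_j$ met every prime factor trivially, then $(\D_j)_\ad$ would centralize $\C$ by Lemma \ref{l-proj}. This is impossible, since $(\D_j)_\ad\ne\Vect$ by Lemma \ref{l-ab}. So $\D_j\cap\A\ne\Vect$ for some prime factor $\A$.

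By Corollary \ref{c-fit}(i), $\D_j$ is a graph $\A_\f$. Thus $\A_\ad=(\D_j)_\ad\neq\Vect$, and $\A=\C_i$ for some $i\ge1$. The subcategories $(\D_j)_\ad$, $j\geq1$, are pairwise distinct, and so are the $(\C_i)_\ad$, $i\geq 1$. Hence $j\mapsto i$ is injective, and by symmetry it is bijective.

The centralizer of $\C_0$ in $\C_\pt$ has the group $G_1\oplus\cdots\oplus G_n$. There $d$ is radical by Proposition \ref{p-prime}. So $\C_0$ is maximal among the non-degenerate subcategories of $\C_\pt$. The same holds for $\D_0$, and Corollary \ref{c-fit}(ii) applies.

(ii) Let $\f$ have zero diagonal. Modulo radical maps, $d\f$ has non-zero entries only in the positions $(0,j)$ with $j\ge1$. So $(d\f)^2$ is radical, $1+d\f$ is invertible, and $T_\f:\C^{x_\f}\to\C$ is an equivalence. By construction, $T_\f(\C_i)$ is the graph of the $i$-th column $U_i\to\bigoplus_{l\ne i}G_l$ of $\f$. By (i) and Theorem \ref{t-graph}, every standard factorization therefore has the form $(T_\f(\C_i))_i$ for exactly one such $\f$.

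The $T_\f(\C_i)$ centralize each other iff the $\C_i$ do so in $\C^{x_\f}$. Since the gradings are faithful, this happens iff $b_{x_\f}$ is diagonal. In that case $\C$ is the product of the $T_\f(\C_i)$, and this is a standard factorization by Proposition \ref{p-prime}.

(iii) We use induction on $n$, the case $n=0$ being trivial. The factor $\D_n$ is the graph of an element of $\Hom(U_n,\bigoplus_{i<n}G_i)$. Every such graph is a non-abelian prime by Proposition \ref{p-prime}, so it does occur. The standard factorizations of $\C$ containing a given $\D_n$ correspond to those of $\D_n'$. By (i), the factors in the latter have grading groups isomorphic to $U_0,\dots,U_{n-1}$. So the induction hypothesis applies.
\end{proof}

\begin{rema}\label{r-ising}
1. If $G_i=0$, then $\D_i=\C_i$. For fusion categories in characteristic zero, this special case is the result of \cite{DMNO} quoted in the introduction.

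2. Let $k=\mathbb C$. For odd $\nu$ modulo $16$, let $\I_\nu$ be the unitary Ising category, with simple objects $\one,\psi,\sigma$ and $\theta_\sigma=e^{2\pi i\nu/16}$. These are eight inequivalent non-abelian primes with $G=\ZZ/2$ \cite[Appendix B]{DGNO}. By (iii), a product of $n$ of them has exactly $2^{n(n-1)/2}$ prime factorizations. The second factorization of $\I_1\bt\I_1$ is generated by $\sigma\bt\psi$ and $\psi\bt\sigma$, and it gives $\I_1\bt\I_1\simeq\I_9\bt\I_9$. So `twist' cannot be replaced by `equivalent' in (i), even when $\C_0=\Vect$.
\end{rema}

\subsection{Categories with only one prime factorization}

Call two prime categories $\A,\B$ \emph{linked} if $\Hom(U_\A,G_\B)\ne0$. By Cartier duality this relation is symmetric. In characteristic zero it means that the numbers of invertible objects of $\A$ and $\B$ are not coprime. Call a linked pair \emph{exceptional} if $\A$ and $\B$ are of abelian type, and either both groups are $\ZZ/2$, or both are $\ZZ/3$ and $d_\B=-d_\A$.

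\begin{theorem}\label{t-unique}
Let $\C$ be a product of prime subcategories. This is the only prime factorization of $\C$, up to order, iff every linked pair of factors is exceptional and no factor belongs to two linked pairs.
\end{theorem}
\begin{proof}
Assume the condition. A non-abelian factor is then linked to no other factor. By Theorem \ref{t-ks}(i) and Theorem \ref{t-graph}, it occurs in every prime factorization. So the abelian part $\C_0$ is unique as well. Its group is an orthogonal sum of blocks, each coming from an unlinked factor or from an exceptional pair. There are no non-zero homomorphisms between different blocks.

A non-degenerate subgroup is the image of an idempotent, hence is the orthogonal sum of its intersections with the blocks. So a prime one lies in a single block. In an exceptional block $(\ZZ/\ell)^2$, the subgroups of order $\ell$ other than the two given ones are isotropic. This proves uniqueness.

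Conversely, assume uniqueness. Then every non-degenerate subcategory is a product of some of the given factors. Let $\A,\B$ be a linked pair. The graph of a non-zero $\f:U_\A\to G_\B$ is not such a product, so it is degenerate. By Lemma \ref{l-nd},
\begin{equation}\label{e-deg}
1+\hat\f\,d_\B\,\f\,d_\A\quad\text{is not invertible for any }\f\ne0 .
\end{equation}
The groups $U_\A$ and $G_\B$ have a common composition factor $S$. So there are embeddings $\iota:S\to G_\B$ and $\kappa:\hat S\to G_\A$. Put $s_\B=\hat\iota\,d_\B\,\iota$ and $s_\A=\hat\kappa\,d_\A\,\kappa$. Taking $\f=\iota\hat\kappa$ in \eqref{e-deg}, we find that $1+s_\B s_\A$ is not invertible in the field $\End(\hat S)$. Thus $s_\B s_\A=-1$.

It follows that $S$ and $\hat S$ are non-degenerate subgroups. By primality, $\B$ and $\A$ are of abelian type with groups $S\cong\hat S$. So $S$ is $\ZZ/\ell$ or $\alpha_p$, with endomorphism field $\mathbb F_\ell$ or $k$. Replacing $\iota$ by $\iota t$, for a non-zero $t$ in this field, multiplies $s_\B$ by $t^2$. Hence $t^2=1$ for all such $t$, and $S$ is $\ZZ/2$ or $\ZZ/3$. Together with $s_\B s_\A=-1$, this says that the pair is exceptional.

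Finally, a factor in two linked pairs would give three pairwise exceptional factors with the same group. Three non-degenerate forms on $\ZZ/3$ cannot be pairwise opposite. In $(\ZZ/2)^3$ the diagonal subgroup is non-degenerate, which contradicts uniqueness.
\end{proof}

\begin{rema}
In positive characteristic the group of invertible objects does not suffice for such a criterion. Let $p$ be odd, and let $\A=\Vect(\alpha_p,[\beta])$ with $\beta$ non-trivial. Then $\A$ is prime and $\one$ is its only simple object. Yet $\A\bt\A$ has infinitely many prime factorizations, because the graph of $t\in k=\End(\alpha_p)$ is non-degenerate whenever $1+t^2\ne0$.
\end{rema}

\section{Further Applications}

\subsection{The monoid of non-degenerate categories}

For non-degenerate $\C$ and $\D$, write $\C\sim\D$ if $\C\bt\cP\simeq\D\bt\Q$ for some non-degenerate $\cP,\Q$ of abelian type.

\begin{lemma}\label{l-stable}
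If $\C$ and $\C^x$ are non-degenerate, then $\C\sim\C^x$.
\end{lemma}
\begin{proof}
Put $U=U_\C$ and $V=U\oplus\hat U$. Let $y$ be the pull-back of $x$ to $V$, multiplied by the cocycle of the bicharacter $((u,g),(u',g'))\mapsto\langle g',u\rangle$. Then $b_y=\left(\begin{smallmatrix}b_x&1\\1&0\end{smallmatrix}\right)$, so $\cP=\Vect(V,y)$ is non-degenerate.

The graph $\C_\f$ of the inclusion $\f:U\to V$ is equivalent to $\C^x$. Hence $\C\bt\cP=\C_\f\bt\Q$ with $\Q$ non-degenerate. Since $\Q_\ad\subset(\C\bt\cP)_\ad=\C_\ad\subset\C_\f$, we have $\Q_\ad=\Vect$. So $\Q$ is of abelian type.
\end{proof}

\begin{theorem}\label{t-free}
$\C\sim\D$ iff the non-abelian prime factors of $\C$ and $\D$ agree up to order and twist. Hence the monoid of non-degenerate categories modulo $\sim$ is the free commutative monoid on the twist classes of non-abelian primes.
\end{theorem}
\begin{proof}
Necessity is Theorem \ref{t-ks}(i). Sufficiency follows by applying Lemma \ref{l-stable} to each non-abelian factor.
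\end{proof}

In particular, every twist of a non-abelian prime $\A$ occurs as a prime factor of some $\A\bt\cP$ with $\cP$ of abelian type. So the conclusion of Theorem \ref{t-ks}(i) is best possible.

\subsection{Cancellation}

We now show that twists affect equivalence classes only at the prime $2$. In characteristic $\ne2$, the first lemma also follows from \cite[Theorem A]{YWZ}.

\begin{lemma}\label{l-cob}
Two cocycles $x,y$ on a group $U$ of odd order with $b_x=b_y$ differ by a coboundary.
\end{lemma}
\begin{proof}
We may assume that $y$ is trivial. In characteristic $0$ or $2$, the class of $x$ is determined by a quadratic form with trivial polarization. This is a homomorphism $U\to\{\pm1\}$, hence trivial.

In characteristic $p>2$ we use \cite[Theorem 1.1]{EG}: a finite symmetric integral tensor category in which tensor products of simple objects are semisimple has a symmetric fiber functor to super vector spaces. This applies to $\Vect(U,x)$. Its simple objects are invertible of odd order, so the functor takes purely even values. The functor is given by a projective $\cO(U)$-module of rank one, so it is isomorphic to the forgetful functor. Its tensor structure exhibits $x$ as a coboundary.
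\end{proof}

\begin{lemma}\label{l-abs}
Let $\C$ be non-degenerate, and let $x$ be a cocycle pulled back from $(U_\C)_\odd$. If $b_xd$ is nilpotent, then $\C^x\simeq\C$.
\end{lemma}
\begin{proof}
We use the square root argument familiar from hermitian forms. The map $b=b_x$ is killed by an odd integer, so the finite sum
\[ \f=\sum_{m\ge1}\binom{1/2}{m}(bd)^{m-1}b \]
makes sense. We have $\hat\f=\f$, and the identity $((1+t)^{1/2})^2=1+t$ gives $2\f+\f d\f=b$. By \eqref{e-x}, $x_\f$ has the same monodromy as $x$. It is also pulled back from the odd part. So $\C^x\simeq\C^{x_\f}$ by Lemma \ref{l-cob}. Since $d\f$ is nilpotent, $\C^{x_\f}\simeq\C$ by Proposition \ref{p-T}.
\end{proof}

\begin{lemma}\label{l-witt}
Let $\A,\B$ be non-degenerate with $|U_\A|$ odd, and let $\f:U_\A\to G_\B$. If $d_\A$ or the odd part of $d_\B$ is radical, then $\A_\f\simeq\A$ and $(\A_\f)'\simeq\B$.
\end{lemma}
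\begin{proof}
The graph $\A_\f$ is the twist of $\A$ by $\f^*x_\B$. By Theorem \ref{t-graph}, $(\A_\f)'$ is the twist of $\B$ by $(-\hat\f)^*x_\A$. Both cocycles are pulled back from the odd parts. The maps $\hat\f d_\B\f d_\A$ and $\f d_\A\hat\f d_\B$ are radical, hence nilpotent. Apply Lemma \ref{l-abs}.
\end{proof}

We also need the Witt cancellation theorem of Quebbemann, Scharlau and Schulte, see \cite[\S3]{QSS} or \cite[Chapter II, \S6]{Kn}. In the case we use, it says that orthogonal sums of non-degenerate hermitian forms can be cancelled in an abelian category with duality whose objects have finite length and in which $2$ is invertible. It applies to symmetric bicharacters on groups of odd order.

\begin{theorem}\label{t-odd}
\begin{itemize}
\item[(i)] In Theorem \ref{t-ks}(i), $\D_i\simeq\C_i$ whenever $|G_i|$ is odd. If $|G_\C|$ is odd, the braided autoequivalences of $\C$ act transitively on its standard factorizations.
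\item[(ii)] Let $\A,\C,\D$ be non-degenerate with $|G_\A|$ odd. If $\A\bt\C\simeq\A\bt\D$, then $\C\simeq\D$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) $\D_i$ is a graph in $\C_i\bt\C_i'$. For $i\ge1$ the map $d_i$ is radical, and for $i=0$ the map $d_{\C_0'}$ is radical. So Lemma \ref{l-witt} applies. If all $|G_i|$ are odd, the product of the equivalences $\C_i\simeq\D_i$ is the required autoequivalence.

(ii) Cancelling one factor at a time, we may assume that $\A$ is prime. Write $\E=\A\bt\C=\tilde\A\bt\D$ with $\tilde\A\simeq\A$.

\emph{Non-abelian case.} Choose prime factorizations of $\C$ and $\D$. By Theorem \ref{t-ks}(i), $\tilde\A$ is a graph $\B_\f$, where $\B$ is either $\A$ or a non-abelian prime factor of $\C$. As $U_\B\cong U_\A$ has odd order, Lemma \ref{l-witt} gives $\A\simeq\B$ and $\D\simeq\B'$. If $\B=\A$, then $\B'=\C$. Otherwise $\C=\B\bt\K$ for some $\K$, and $\B'=\A\bt\K\simeq\C$.

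\emph{Abelian case.} Write $\C=\cP\bt\N$, where $\cP$ is maximal among the non-degenerate subcategories of $\C_\pt$ with group of odd order. By Lemma \ref{l-rad}, the odd part of $d_\N$ is radical. Write $\D=\Q\bt\M$ in the same way.

Then $\A\bt\cP$ and $\tilde\A\bt\Q$ are both maximal non-degenerate in the subcategory of $\E_\pt$ with group $(G_\E)_\odd$. By Corollary \ref{c-fit}(ii), the second is a graph over the first. Lemma \ref{l-witt} now gives $\N\simeq\M$ and $\A\bt\cP\simeq\A\bt\Q$. By Witt cancellation, $(G_\cP,d_\cP)$ and $(G_\Q,d_\Q)$ are isometric. So $\cP\simeq\Q$ by Lemma \ref{l-cob}, and $\C\simeq\D$.
\end{proof}

\begin{rema}
1. The categories $\C$ and $\D$ in (ii) are arbitrary, and the hypothesis on $G_\A$ cannot be weakened. Indeed, let $k=\mathbb C$ and $m\ge1$. For a unimodular lattice $L$, let $\cP(L)$ be the pointed modular category given by the quadratic form $q(v)=e^{\pi i(v,v)/2^m}$ on $L/2^mL$. If $H$ is the hyperbolic plane, then $\langle1\rangle\oplus H\cong\langle1\rangle\oplus\langle1\rangle\oplus\langle-1\rangle$. But $\cP(H)\not\simeq\cP(\langle1\rangle\oplus\langle-1\rangle)$, since only the second form takes a value of order $2^{m+1}$. So $\cP(\langle1\rangle)$, whose group is $\ZZ/2^m$, cannot be cancelled. Neither can its product with any pointed modular category, and these products realize every abelian group of even order.

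2. Two ribbon structures on $\C$ differ by a point of $G_\C(k)$ of order at most two. So an equivalence between modular categories with $|G|$ odd is automatically a ribbon equivalence.

3. When $|G_\A|$ is even, we do not decide which twists of a given non-abelian prime $\A$ are equivalent to one another.
\end{rema}

\subsection{Degenerate categories}

Finally we drop non-degeneracy of the ambient category. This covers, for example, all pre-modular and super-modular categories.

\begin{theorem}
Let $\B$ be any braided finite tensor category, and let $\N,\M$ be maximal non-degenerate subcategories, with centralizers $\R,\cS$ in $\B$. Then $\B=\N\bt\R=\M\bt\cS$, the category $\M$ is a twist of $\N$, and $\cS$ is a twist of $\R$. The non-abelian prime factors of $\M$ and $\N$ agree up to order and twist.
\end{theorem}
\begin{proof}
Regard $\B$ as a subcategory of the non-degenerate category $\C=\Z(\B)$, and take centralizers in $\C$. Since $\B\vee\N'=\C$, (F2) gives $\dim\R=\dim\B/\dim\N$. So $\B=\N\bt\R$, and likewise $\B=\M\bt\cS$.

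By Corollary \ref{c-fit}(ii), $\M$ is a twist of $\N$, and $\N\cap\M'=\Vect$. Hence $\cS\cap\N=\Vect$ and $\dim\cS=\dim\R$. So $\cS$ is a complement of $\N$ in $\R\bt\N$, and it is a twist of $\R$ by Theorem \ref{t-graph}. The last claim follows from Lemma \ref{l-stable} and Theorem \ref{t-free}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DMNO} A. Davydov, M. M\"uger, D. Nikshych, V. Ostrik: The Witt group of non-degenerate braided fusion categories. J. Reine Angew. Math. {\bf 677} (2013), 135--177.

\bibitem{DGPRZ} C. Delaney, C. Galindo, J. Plavnik, E. C. Rowell, Q. Zhang: Braided zesting and its applications. Commun. Math. Phys. {\bf 386} (2021), 1--55.

\bibitem{De} M. Demazure: {\it Lectures on $p$-divisible groups}. Lecture Notes in Math. 302, Springer, 1972.

\bibitem{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik: On braided fusion categories I. Selecta Math. {\bf 16} (2010), 1--119.

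\bibitem{EdM} C. Edie-Michell: Simple current auto-equivalences of modular tensor categories. Proc. Amer. Math. Soc. {\bf 148} (2020), 1415--1428.

\bibitem{EG} P. Etingof, S. Gelaki: Finite symmetric integral tensor categories with the Chevalley property, with an appendix by K. Coulembier and P. Etingof. Int. Math. Res. Not. (2021); arXiv:1901.00528.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik: {\it Tensor categories}. Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{ENO} P. Etingof, D. Nikshych, V. Ostrik: Twisted Deligne products of semisimple tensor categories. arXiv:2607.19560.

\bibitem{Ge} S. Gelaki: Exact factorizations and extensions of fusion categories. J. Algebra {\bf 480} (2017), 505--518.

\bibitem{GN} S. Gelaki, D. Nikshych: Nilpotent fusion categories. Adv. Math. {\bf 217} (2008), 1053--1071.

\bibitem{KeS} M. Keilberg, P. Schauenburg: On tensor factorizations of Hopf algebras. Algebra Number Theory {\bf 10} (2016), 61--87.

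\bibitem{Kn} M.-A. Knus: {\it Quadratic and Hermitian forms over rings}. Grundlehren Math. Wiss. 294, Springer, 1991.

\bibitem{KrS} M. Kreuzer, A. N. Schellekens: Simple currents versus orbifolds with discrete torsion -- a complete classification. Nucl. Phys. B {\bf 411} (1994), 97--121.

\bibitem{LW} R. Laugwitz, C. Walton: Constructing non-semisimple modular categories with relative monoidal centers. Int. Math. Res. Not. (2022); arXiv:2010.11872.

\bibitem{M1} M. M\"uger: On the structure of modular categories. Proc. London Math. Soc. {\bf 87} (2003), 291--308.

\bibitem{M2} M. M\"uger: Modular categories. arXiv:1201.6593.

\bibitem{QSS} H.-G. Quebbemann, W. Scharlau, M. Schulte: Quadratic and Hermitian forms in additive and abelian categories. J. Algebra {\bf 59} (1979), 264--289.

\bibitem{Sh} K. Shimizu: Non-degeneracy conditions for braided finite tensor categories. Adv. Math. {\bf 355} (2019), 106778.

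\bibitem{YWZ} H. Yadav, X. Wang, Q. Zhang: Quadratic elements and Witt classes of rank-one modular tensor categories. arXiv:2612.04962.

\end{thebibliography}

\end{document}
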